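\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\tp}{\tilde\partial}
\begin{document}

\title{Graviton interactions to all orders in the noncommutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Ward identities of symplectic diffeomorphisms for a neutral
scalar coupled to gravity in the Moyal space, to all orders in the graviton
field and exactly in $\theta^{\mu\nu}$. The action is given in closed form,
its gauge algebra closes off shell, and the construction extends to the Moyal
deformation of the three-graviton vertex. For invertible $\theta^{\mu\nu}$ we
also find the general solution of the identities in the scalar sector.
\end{abstract}

\maketitle

A field theory on a space with noncommuting coordinates is usually obtained by
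inserting the Moyal product in a commutative action \cite{DN,Szabo}. For
$U(N)$ gauge fields this prescription deforms the gauge symmetry, but for
gravity it breaks the invariance under diffeomorphisms. Brandt and Elias-Filho
\cite{BE} proposed to derive the gravitational couplings instead from the Ward
identities of those diffeomorphisms which preserve the noncommutativity
parameter $\theta^{\mu\nu}$. They solved the first identity and obtained the
vertex with one graviton and two neutral scalars. The higher identities were
left unsolved, and no closed form of the action has been available \cite{BC}.
In this paper we solve all of them.

In the commutative space the iteration of the Ward identities succeeds because
it rebuilds a covariant action. In general, however, a solution of the first
identity may be obstructed at any later step \cite{BH}, and we will see that
the ansatz of \cite{BE} for the higher vertices fails already at the second.
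Our starting point is that the noncommutative part of the cubic vertex is a
coupling to the Riemann tensor, up to a redefinition of the scalar field. This
leads to an action valid to all orders in the graviton field and exact in
$\theta$. We then treat the three-graviton vertex in the same way. Finally,
for invertible $\theta$, we classify the solutions of the scalar identities.

Let us first fix the symmetry. We work in four dimensions, with a real
constant $\theta^{\mu\nu}$ of any rank, and write
\be
f\star f'=f\,e^{i{\cal P}/2}f',\qquad
{\cal P}=\overleftarrow{\partial_\mu}\,\theta^{\mu\nu}\,
\overrightarrow{\partial_\nu},\qquad
\tp^\mu=\theta^{\mu\nu}\partial_\nu,\qquad
k\theta p=k_\mu\theta^{\mu\nu}p_\nu .
\ee
The gauge parameters are the vector fields \cite{CK,HR}
\be\label{xi}
\xi^\mu=\tp^\mu\Lambda,\qquad \Lie_\xi\theta=0,\qquad \partial_\mu\xi^\mu=0,
\ee
whose commutator is given by the Poisson bracket of the functions $\Lambda$.
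We absorb the coupling $\kappa$ in the graviton field,
$g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, so that the order in $\kappa$ is the
degree in $h$. All series in $h$ are formal. The variation
$\delta g=\Lie_\xi g$ splits into
$\gamma h_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ and
$\delta^{(0)}h=\Lie_\xi h$. If $S^{(n)}$ and $\delta^{(n)}\phi$ are the terms
of degree $n$ in $h$, the condition $\delta S=0$ is the sequence of Ward
identities
\be\label{ward}
\gamma S^{(n)}+\sum_{j=0}^{n-1}\delta^{(j)}S^{(n-1-j)}=0,\qquad n=1,2,\dots
\ee
The solution of the first identity found in \cite{BE} is
\begin{subequations}\label{data}
\begin{eqnarray}
S^{(0)}&=&\frac12\int\rmd^4x\,\partial^\mu\phi\,\partial_\mu\phi,\\
S^{(1)}&=&-\frac14\int\rmd^4x\,\bar h^{\mu\nu}
\{\partial_\mu\phi,\partial_\nu\phi\}_\star,\qquad
\bar h_{\mu\nu}=h_{\mu\nu}-\frac12\eta_{\mu\nu}h^\lambda_\lambda,
\label{S1}\\
\delta^{(0)}\phi&=&\frac12\{\xi^\mu,\partial_\mu\phi\}_\star .\label{d0}
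\end{eqnarray}
\end{subequations}
In that work $h$ is traceless. We may keep the trace, because $\det g$ is a
scalar under \eqref{xi} and the unimodular condition $\det g=-1$ can be
imposed at the end.

In order to separate the noncommutative part of Eqs.~\eqref{data}, we
introduce the product
\be\label{G}
f\diamond f'=f\,G({\cal P})f',\qquad
G(w)=\frac{1-\cos(w/2)}{w^2}=\frac14\int_0^1\rmd t\,(1-t)\cos\frac{tw}{2}.
\ee
It is commutative and obeys the Leibniz rule. Three momenta with $k+p+q=0$
satisfy $p\theta q=k\theta p=-k\theta q$. Therefore $\cos(w/2)=1-w^2G(w)$
gives
\begin{subequations}
\begin{eqnarray}
\frac12\{f_1,f_2\}_\star&=&f_1f_2
-\partial_\alpha\partial_\beta f_1\diamond\tp^\alpha\tp^\beta f_2,
\label{two}\\
\frac12\int\rmd^4x\,f_1\{f_2,f_3\}_\star&=&\int\rmd^4x\left[f_1f_2f_3
+\partial_\alpha\partial_\beta f_1\,
(\tp^\alpha f_2\diamond\tp^\beta f_3)\right].\label{three}
\end{eqnarray}
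\end{subequations}
Applying Eq.~\eqref{three} to the vertex \eqref{S1}, we obtain
\be\label{split}
S^{(1)}=-\frac12\int\rmd^4x\left[\bar h^{\mu\nu}\partial_\mu\phi\,
\partial_\nu\phi+\partial_\alpha\partial_\beta h_{\mu\nu}\,
T^{\mu\nu|\alpha\beta}\right],
\ee
where
\be
T^{\mu\nu|\alpha\beta}=\tp^\alpha\partial^{(\mu}\phi\diamond
\tp^\beta\partial^{\nu)}\phi-\frac12\eta^{\mu\nu}\,
\tp^\alpha\partial^\lambda\phi\diamond\tp^\beta\partial_\lambda\phi
\ee
and symmetrizations have weight one. This tensor is symmetric in both pairs of
indices, and the Leibniz rule gives
\be\label{divT}
\partial_\mu T^{\mu\nu|\alpha\beta}
=\tp^{(\alpha}\Box\phi\diamond\tp^{\beta)}\partial^\nu\phi .
\ee
The linearized connection and curvature,
\be
\Gamma_{\mu\alpha\beta}=\frac12(\partial_\alpha h_{\mu\beta}
+\partial_\beta h_{\mu\alpha}-\partial_\mu h_{\alpha\beta}),\qquad
r_{\mu\alpha\nu\beta}=\partial_\nu\Gamma_{\mu\alpha\beta}
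-\partial_\beta\Gamma_{\mu\alpha\nu},
\ee
satisfy $\frac12\partial_\alpha\partial_\beta h_{\mu\nu}
=\partial_{(\mu}\Gamma_{\nu)\alpha\beta}-r_{(\mu|\alpha|\nu)\beta}$. We insert
this in Eq.~\eqref{split}, integrate the connection term by parts and use
Eq.~\eqref{divT}. Since $\int f_1(f_2\diamond f_3)$ is totally symmetric, the
result is
\be\label{key}
S^{(1)}=\int\rmd^4x\left[-\frac12\bar h^{\mu\nu}\partial_\mu\phi\,
\partial_\nu\phi+r_{\mu\alpha\nu\beta}\,T^{\mu\nu|\alpha\beta}
-\Box\phi\;u[h]\phi\right],
\ee
with
\be\label{u}
u[h]\phi=\tp^\alpha\left(\Gamma^\nu{}_{\alpha\beta}\diamond
\tp^\beta\partial_\nu\phi\right).
\ee
The first term of Eq.~\eqref{key} is the minimal coupling and the second is a
curvature coupling. The third is the change of $S^{(0)}$ under
$\phi\to\phi+u[h]\phi$.

Each of these terms has a nonlinear completion. Let $X(y)=\exp_x(y)$ be the
exponential map of $g$ at the point $x$. For a tensor field $U$ with lower
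indices, let $U_x(y)$ be the components of its pullback by $X$, that is, its
components in normal coordinates. We define
\be\label{dg}
(U\diamond_gU')(x)=G\!\left(\theta^{\mu\nu}
\frac{\partial}{\partial y^\mu}\frac{\partial}{\partial z^\nu}\right)
U_x(y)\,U'_x(z)\Big|_{y=z=0}.
\ee
Under a diffeomorphism, $y$ and $z$ transform as vectors at $x$, and the
indices of $U_x$ and $U'_x$ as tensor indices at $x$. Thus $U\diamond_gU'$
transforms as $U\otimes U'$ whenever the diffeomorphism preserves $\theta$.
For $g=\eta$ it reduces to $U\diamond U'$. Consider now
\be\label{Sc}
S_c[g,\varphi]=\int\rmd^4x\sqrt{-g}\left[\frac12g^{\mu\nu}\partial_\mu\varphi\,
\partial_\nu\varphi+\Big(R^{(\mu}{}_\alpha{}^{\nu)}{}_\beta
-\frac12g^{\mu\nu}R_{\alpha\beta}\Big)\theta^{\alpha\rho}\theta^{\beta\sigma}
(\nabla_\rho\partial_\mu\varphi)\diamond_g
(\nabla_\sigma\partial_\nu\varphi)\right],
\ee
where the Riemann tensor $R_{\mu\alpha\nu\beta}$ has the linearization
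$r_{\mu\alpha\nu\beta}$ and $R_{\alpha\beta}=R^\mu{}_{\alpha\mu\beta}$. This
functional is invariant under $\delta g=\Lie_\xi g$,
$\delta\varphi=\xi\cdot\partial\varphi$, and its part linear in $h$ consists
of the first two terms of Eq.~\eqref{key}. Substituting
$\varphi=(1+u[h])\phi$, we arrive at
\begin{subequations}\label{sol}
\begin{eqnarray}
S[h,\phi]&=&S_c\big[\eta+h,\;(1+u[h])\phi\big],\label{solS}\\
\delta\phi&=&(1+u[h])^{-1}\Big(\xi\cdot\partial\,(1+u[h])\phi
-u[\Lie_\xi g]\,\phi\Big).\label{sold}
\end{eqnarray}
\end{subequations}
Equation \eqref{sold} is just $\delta\varphi=\xi\cdot\partial\varphi$ in the
new variable. Hence $\delta S=0$, and the commutator of two transformations is
the same as for ordinary diffeomorphisms. By Eq.~\eqref{key}, the expansion of
$S$ begins with $S^{(0)}+S^{(1)}$. Moreover, using
$\gamma\Gamma^\nu{}_{\alpha\beta}=\partial_\alpha\partial_\beta\xi^\nu$,
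$\tp^\alpha\partial_\alpha=0$ and Eq.~\eqref{two}, we find at $h=0$
\be
\delta^{(0)}\phi=\xi^\nu\partial_\nu\phi-\partial_\alpha\partial_\beta\xi^\nu
\diamond\tp^\alpha\tp^\beta\partial_\nu\phi
=\frac12\{\xi^\nu,\partial_\nu\phi\}_\star .
\ee
This proves our main result. \emph{For every $\theta$, Eqs.~\eqref{sol}
extend Eqs.~\eqref{data} to a solution of all the Ward identities
\eqref{ward}, and the gauge transformations close off shell on the Poisson
algebra.} Writing the terms of $S_c$ as symmetric bilinear forms in $\varphi$,
the vertex with $n$ gravitons is
\be
S^{(n)}=S_c^{(n)}(\phi,\phi)+2S_c^{(n-1)}(u\phi,\phi)
+S_c^{(n-2)}(u\phi,u\phi).
\ee

No expansion in $\theta$ is needed to define these vertices. The geodesic
equation reads
\be
X^\mu(y)=x^\mu+y^\mu-\int_0^1\rmd t\,(1-t)\,
(\Gamma_g)^\mu_{\alpha\beta}\big(X(ty)\big)\,
\frac{\rmd X^\alpha(ty)}{\rmd t}\frac{\rmd X^\beta(ty)}{\rmd t},
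\ee
where $\Gamma_g$ is the full connection. Let us iterate it with plane wave
fields. At each degree in $h$, the dependence of $U_x(y)$ on $y$ is a finite
sum of integrals, over a unit cube, of polynomials $P(y)$ times
$e^{i\ell\cdot y}$. Here $\ell$ is a linear combination of the momenta, with
coefficients which are real polynomials in the integration parameters. On two
such terms the operator in Eq.~\eqref{dg} gives
$P(-i\partial_\ell)P'(-i\partial_{\ell'})G(\ell\theta\ell')$. By
Eq.~\eqref{G}, every coefficient in Eqs.~\eqref{sol} is then a finite sum of
expressions
\be\label{exact}
\int_{[0,1]^l}\rmd^lt\;P(k,\theta,t)\,
\exp\Big(i\sum_{a<b}c_{ab}(t)\,k_a\theta k_b\Big),
\ee
with polynomial $P$ and real polynomial $c_{ab}$. These are entire functions
of the momenta $k_a$, polynomially bounded when the momenta are real. Each
$S^{(n)}$ is therefore well defined on rapidly decreasing fields, and the Ward
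identities hold at finite $\theta$.

Finite sums of $\star$-products, as proposed in \cite{BE}, would not have been
enough. Suppose that $\theta\ne0$ and that $S^{(2)}$ is such a sum, with any
orderings and any number of derivatives. Consider the second identity for a
traceless graviton with polarization $\epsilon$ and momentum $k_2$, a gauge
parameter with momentum $k_1$, and scalars with $p^2=q^2=0$. The term
$\delta^{(1)}S^{(0)}$ drops out. Put $a_j=k_j\theta p/2$ and
$s=k_1\theta k_2/2$. The variation \eqref{d0} of $S^{(1)}$ is proportional to
\be\label{nogo}
(\xi\cdot p)\,\epsilon(p+k_1,q)\cos a_1\cos(a_2-s)
+(\xi\cdot q)\,\epsilon(q+k_1,p)\cos(a_1+s)\cos a_2 .
\ee
The variation of $h$ in $S^{(1)}$ gives a polynomial in $p$ times
$\cos(a_1+a_2)$, even if $\delta^{(0)}h$ is replaced by another bilinear
expression. The six cyclic orderings in $\gamma S^{(2)}$ give polynomials
times $e^{\pm i(a_1+a_2)\pm is}$ and $e^{\pm i(a_1-a_2+s)}$.

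For fixed generic $k_1,k_2$, the identity extends by analyticity to the
quadric of complex on-shell momenta $p$. This quadric is ruled by lines whose
directions span the orthogonal complement of $k_1+k_2$, so that $a_1$, $a_2$
and $a_1-a_2$ are not constant along a generic line. Exponentials of different
frequencies are independent over the polynomials. Hence the coefficient of
$e^{i(a_1-a_2+s)}$ must vanish by itself. Now $\xi$ is of order $k_1$, whereas
$\gamma S^{(2)}$ is of order $k_1^2$. At first order in $k_1$,
Eq.~\eqref{nogo} then requires $\xi\cdot(p+q)\,\epsilon(p,q)=0$ for all null
$p$ and $q$, which is false. Thus \emph{no finite sum of $\star$-products
solves the second identity.}

Let us now include the self-interaction of the graviton. Any generally
covariant action for $g$ may be added to Eq.~\eqref{solS}, but it is natural
to deform the three-graviton vertex as well. We write the Einstein action as
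\be
S_E[\eta+h]=\frac12\int\rmd^4x\,h\cdot Eh+\frac16V(h,h,h)+\cdots,
\ee
with $E$ self-adjoint and $V$ symmetric. Inserting Moyal products in the cubic
term and averaging over the orderings multiplies $V$ by $\cos(w/2)$, where
$w=k_1\theta k_2$. For an arbitrary vector field $\zeta$, general covariance
gives
\be\label{wardE}
E\Lie_\zeta\eta=0,\qquad
V(\Lie_\zeta\eta,h_2,h_3)=-\int\rmd^4x\,
(\Lie_\zeta h_2\cdot Eh_3+\Lie_\zeta h_3\cdot Eh_2).
\ee
We regard the linearized connection of $h_j$ as a set of vector fields
$\Gamma_{j\,\alpha\beta}$, put $\tilde\Gamma_j^{\alpha\beta}
=\theta^{\alpha\rho}\theta^{\beta\sigma}\Gamma_{j\,\rho\sigma}$, and define
\be\label{v}
v(h_1,h_2)=\Lie_{\Gamma_{1\,\alpha\beta}}\Big(\tp^\alpha\tp^\beta h_2
-\frac12\Lie_{\tilde\Gamma_2^{\alpha\beta}}\eta\Big)+(1\leftrightarrow2).
\ee
If $h_1=\Lie_\zeta\eta$, then
$\Gamma_{1\,\alpha\beta}=\partial_\alpha\partial_\beta\zeta$ and
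$\tp^\alpha\tp^\beta h_1=\Lie_{\tilde\Gamma_1^{\alpha\beta}}\eta$, so that
\be\label{vgauge}
v(\Lie_\zeta\eta,h_2)=w^2\,\Lie_\zeta h_2
+\frac12\Lie_{[\tilde\Gamma_2^{\alpha\beta},\,\Gamma_{1\,\alpha\beta}]}\eta .
\ee
It follows from Eqs.~\eqref{wardE} and \eqref{vgauge} that the symmetric
vertex
\be\label{W}
W(h_1,h_2,h_3)=w^2V(h_1,h_2,h_3)
+\int\rmd^4x\,\big[v(h_1,h_2)\cdot Eh_3+{\rm cyclic}\big]
\ee
vanishes, off shell, whenever one of its arguments has the form
$\Lie_\zeta\eta$.

In four dimensions such a vertex must be trilinear in the curvature. To see
this, let ${\cal A}$ be the ring of polynomials in the four derivatives. Let
$F_1={\cal A}^{10}$ and $F_0={\cal A}^4$ be the linear local expressions in
$h$ and in $\zeta$, and let $N$ and $C$ be the kernel and the cokernel of the
substitution $h=\Lie_\zeta\eta$. A polynomial $h$ with $r=0$ is pure gauge, so
$N$ is generated by the twenty components of $r$. In other words, there is an
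exact sequence $F_2\to F_1\to F_0$ with $F_2={\cal A}^{20}$. After all
derivatives are removed from $h_1$ by parts, the invariance in $h_2$ and $h_3$
says that $W\in F_1\otimes_{\cal A}M$. Here $M=N\otimes N$ is the product over
the numbers, and ${\cal A}$ acts on it by minus the total derivative. We have
the exact sequence
\be
0\to M\to F_1\otimes N\to F_0\otimes N\to C\otimes F_1\to C\otimes F_0
\to C\otimes C\to0 .
\ee
Each of the four middle modules has a free factor. It is therefore free for
the total derivative, as one sees by ordering terms by their degree in that
factor. Hilbert's syzygy theorem states that a polynomial ring in four
variables over a field has global dimension four \cite{Weibel}, so $M$ is
projective. Consequently $F_2\to F_1\to F_0$ remains exact after tensoring
with $M$, and the invariance in $h_1$ shows that $W$ comes from
$F_2\otimes_{\cal A}M$, as claimed.

Since $W$ contains exactly six derivatives, it has the form
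\be\label{c}
W=\int\rmd^4x\;c^{IJK}\,r_I[h_1]\,r_J[h_2]\,r_K[h_3],
\ee
where $I,J,K$ stand for groups of four indices. The constants $c^{IJK}$ solve
a finite linear system which is Lorentz covariant. By complete reducibility
they can be chosen as contractions of $\eta$ with two factors of $\theta$,
symmetric in $I,J,K$. Replacing $\eta$ by $g$ in them, we define
\be\label{Sg}
S_g=S_E[g]-\frac16\int\rmd^4x\sqrt{-g}\;c^{IJK}R_I\,(R_J\diamond_gR_K),\qquad
g=\eta+h+\frac12v_\diamond(h,h),
\ee
where $v_\diamond$ is Eq.~\eqref{v} with its products replaced by $\diamond$.
By Eq.~\eqref{W}, the cubic part of $S_g$ is
\be
\frac16\Big[V+G(w)(W-w^2V)-G(w)W\Big]=\frac16\cos\frac w2\;V .
\ee
The new relation between $g$ and $h$ is invertible and does not affect
Eqs.~\eqref{data}. We conclude that \emph{$S_g+S_c[g,(1+u[h])\phi]$ is an
all-order completion of the Einstein-scalar theory with both cubic vertices
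multiplied by $\cos(w/2)$.} Its symmetry is $\delta g=\Lie_\xi g$,
$\delta\varphi=\xi\cdot\partial\varphi$, written in terms of $h$ and $\phi$,
and its vertices again have the form \eqref{exact}.

It remains to find how general the scalar solution is. From now on $\theta$ is
invertible, and we return to $g=\eta+h$ with $\delta g=\Lie_\xi g$. We admit
any translation invariant action quadratic in $\phi$ with the free term
$S^{(0)}$, and any translation invariant $\delta\phi$ linear in $\phi$ and
$\xi$. The coefficients need only be formal power series in the momenta, so
that linear equations can be treated one homogeneous component at a time.
Unimodular theories are included through the replacement
$g\to(-\det g)^{-1/4}g$.

For a vertex $D$ with $n\ge1$ gravitons and scalar momenta $p,q$, we write
$D\approx0$ if it vanishes for $p^2=q^2=0$. The momenta $p$ and $q$ are
independent, and $p^2,q^2$ generate a prime ideal. Hence nonzero factors can
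be cancelled in on-shell equations. Also, a vertex $D\approx0$ is a
combination of $p^2$ and $q^2$, and is removed by a redefinition of $\phi$ of
degree $n$ in $h$. We assume that $S^{(1)}\not\approx0$. A gauge variation
$\Delta\phi$ which leaves $S^{(0)}$ invariant obeys
$q^2\Delta(p,q)+p^2\Delta(q,p)=0$, and so equals $Z\Box\phi$ with an
antisymmetric operator $Z$. It is then the lowest term of
$-Z\,\delta S/\delta\phi$, which leaves $S$ invariant identically. We call
such transformations trivial.

In a suitable Lorentz frame only $\theta^{01}$ and $\theta^{23}$ are nonzero.
The Killing vectors of the form \eqref{xi} are the translations and the fields
$\xi=mx$, where $m$ is a combination of the boost in the $01$ plane and the
rotation in the $23$ plane. These generators commute. Their action $m\cdot D$
on vertices is diagonal in the components $p_0\pm p_1$, $p_2\pm ip_3$, and we
call the eigenvalues weights. The constant tensors of weight zero are
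generated by the metrics and area elements of the two planes, which are linear
combinations of $\eta$ and the first three powers of $\theta$. The building
blocks of the general solution will be the tensors
\be\label{blocks}
\chi_j={\rm Tr}(\theta g)^{2j}-{\rm Tr}(\theta\eta)^{2j}\quad(j=1,2),\qquad
\nabla^{l+1}\theta,\qquad\nabla^lR_{\mu\alpha\nu\beta}\qquad(l\ge0),
\ee
which vanish at $h=0$. By a covariant term we mean the integral of $\sqrt{-g}$
times a contraction of one or more of these blocks with $g$, $g^{-1}$,
$\theta$ and two factors of $\varphi$ or of its covariant derivatives.

The linearizations of the blocks span the space $N_\theta$ of all linear local
expressions in $h$ annihilated by $\gamma$. By duality in each degree, it is
enough to show that a polynomial $h$ for which they all vanish at the origin
is pure gauge. For such an $h$ we have $r=0$, so that $h=\Lie_\zeta\eta$. By
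general covariance, the linearized blocks then take the values which they have
for the flat metric and the tensor $\theta-\Lie_\zeta\theta$. Therefore
$\Lie_\zeta\theta$ is constant and changes neither of the two traces. Their
differentials are independent, the Jacobian with respect to
$\theta^{01},\theta^{23}$ being a nonzero multiple of
$\theta^{01}\theta^{23}[(\theta^{01})^2+(\theta^{23})^2]$. The Lorentz orbit
of $\theta$ has dimension $6-2=4$, so $\Lie_\zeta\theta$ is tangent to it.
After subtracting a Lorentz generator, which does not change $h$, the field
$\zeta$ preserves $\theta$ and thus has the form \eqref{xi}.

Next we fix the action of the Killing vectors on $\phi$. For these $\gamma$
vanishes, so the first identity says that $\delta^{(0)}\phi$ is a symmetry of
$S^{(0)}$. The second, evaluated on free solutions with $h$ of compact
support, gives $\delta^{(0)}S^{(1)}\approx0$. A translation multiplies a plane
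wave by $i\xi\cdot\tau(p)$. The first identity makes $\tau$ odd, and the
second reads
\be
\big[\tau(p)+\tau(q)-p-q\big]S^{(1)}\approx0 .
\ee
Cancelling $S^{(1)}$ and putting $q=0$ we get $\tau(p)\approx p$. For $\xi=mx$
it follows that $\delta^{(0)}\phi=(\xi\cdot\partial+\sigma_m+Y\Box)\phi$, with
a series $\sigma_m(p)$ and an operator $Y$. The first identity gives
$\sigma_m+\sigma_m^T=-(Y+Y^T)\Box$, so $\sigma_m$ is odd on shell. The second
becomes
\be
m\cdot S^{(1)}+\big[\sigma_m(p)+\sigma_m(q)\big]S^{(1)}\approx0 .
\ee
Acting with another generator $m'$ and antisymmetrizing, we obtain
$m\cdot\sigma_{m'}\approx m'\cdot\sigma_m$. For the components of weight
$\lambda$ this is
$\lambda(m)\sigma^\lambda_{m'}\approx\lambda(m')\sigma^\lambda_m$, and no odd
monomial has weight zero. Hence $\sigma_m\approx m\cdot\psi$ for an odd series
$\psi(p)$. The redefinition $\phi\to e^{\psi}\phi$ preserves $S^{(0)}$ and
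removes $\sigma_m$. We may therefore assume that
\be\label{killing}
\delta^{(0)}\phi=\xi\cdot\partial\phi
\qquad\hbox{for Killing vectors $\xi$ and $\Box\phi=0$.}
\ee

We can now proceed by induction on $n\ge1$. Let $S'$ be the minimal action
plus a sum of covariant terms, and let
$\Delta\phi=\delta\phi-\xi\cdot\partial\phi$. Suppose that $S$ and $S'$ agree
through degree $n-1$ and that $\Delta$ vanishes through degree $n-2$. The
difference $D=S^{(n)}-S'^{(n)}$ then satisfies
\be\label{diff}
\gamma D+\Delta^{(n-1)}S^{(0)}=0 .
\ee
We eliminate $q$ and take coefficients in the integral domain
$B=\mathbb C[p]/(p^2)$. In it $q^2$ becomes $Q=2p\cdot K+K^2$, where
$K=k_1+\dots+k_n$. Let $F_\xi$ be the space of linear local expressions in
$\xi$. The map $\gamma:F_1\to F_\xi$ has the kernel $N_\theta$, and its
cokernel $C_\theta$ is dual to the Killing vectors. The vertex $D$ is an
element of degree zero in the complex $(F_1\to F_\xi)^{\otimes n}\otimes B$,
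whose cohomology is given by the K\"unneth formula,
\be
H^0=N_\theta^{\otimes n}\otimes B,\qquad
H^1=\bigoplus_{j=1}^nN_\theta^{\otimes(j-1)}\otimes C_\theta\otimes
N_\theta^{\otimes(n-j)}\otimes B .
\ee
Equation \eqref{diff} reads $\gamma D=Qb$, where $b$ is proportional to
$\Delta^{(n-1)}$. Multiplication by $Q$ is injective on the complex and
commutes with $\gamma$. Thus $\gamma b=0$, and the class $[b]\in H^1$ is
annihilated by $Q$.

This class vanishes. For $n=1$ that is precisely Eq.~\eqref{killing}. For
$n\ge2$, take the part of $[b]$ in the $j$th summand, and in it the component
with the fewest derivatives in $C_\theta$. This component is annihilated by
$Q$ at $k_j=0$, which is a nonzero element of the domain $B[k_i,\,i\ne j]$.
Since $N_\theta^{\otimes(n-1)}\otimes B$ lies in a free module over that
domain, the component is zero. Therefore $b=\gamma\beta$ and
$D-Q\beta\in H^0$. After symmetrizing over identical legs and redefining
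$\phi$, the vertex $D$ is a sum of products of $n$ linearized blocks with a
bilinear in $\phi$.

Now $\gamma D=0$, so Eq.~\eqref{diff} allows us to remove $\Delta^{(n-1)}$ by
a trivial transformation. The next identity becomes
\be
\gamma\big(S^{(n+1)}-S'^{(n+1)}\big)+\delta^{(0)}D+\Delta^{(n)}S^{(0)}=0,
\ee
with $\delta^{(0)}$ acting by Lie derivatives. For $\xi=mx$ and free solutions
$\phi$ it gives $m\cdot D\approx0$. The components of $D$ with nonzero weight
thus vanish on shell, and another redefinition removes them. In what remains,
the coefficient tensors may be projected on weight zero, so they are made of
$\eta$ and $\theta$. Replacing $\eta$ by $g$, the linearized blocks by the
full ones and $\partial$ by $\nabla$, we obtain covariant terms whose lowest
order is $D$. We add them to $S'$ and use Eq.~\eqref{diff} once more to remove
$\Delta^{(n-1)}$. This completes the induction.

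We have shown that, \emph{for invertible $\theta$, every solution of
Eqs.~\eqref{ward} with $S^{(1)}\not\approx0$ is, up to a linear redefinition
$\phi\to\varphi$ and a trivial transformation,}
\be\label{general}
S=\frac12\int\rmd^4x\sqrt{-g}\,g^{\mu\nu}\partial_\mu\varphi\,
\partial_\nu\varphi+\hbox{covariant terms},\qquad
\delta\varphi=\xi\cdot\partial\varphi .
\ee
Conversely, every such action is a solution. The treatment of $S^{(n)}$ used
only the first $n+1$ identities. In particular, \emph{a cubic vertex
$S^{(1)}\not\approx0$ extends to all orders if and only if the first two
identities can be satisfied.} Starting the induction at $n=2$ with $S'=S_c$,
we also see that the completions of the vertex \eqref{S1} are, up to
redefinitions, Eq.~\eqref{solS} plus covariant terms with at least two blocks.
The symmetry therefore fixes the minimal coupling, and the freedom which it
leaves at each order is exactly that of Eq.~\eqref{general}.

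Our construction is closest to that of Harikumar and Rivelles \cite{HR}, who
put covariant derivatives in the Moyal product and computed the corrections of
order $\theta^2$ for a covariantly constant $\theta$. Equation \eqref{dg} is a
product of this kind, with the ordering fixed by normal coordinates. Neither
associativity nor $\nabla\theta=0$ is needed here, so the metric is
unrestricted. The symmetry \eqref{xi} was used by Calmet and Kobakhidze
\cite{CK}, also through order $\theta^2$. Covariant formal deformations have
been obtained from Fedosov's quantization \cite{Fedosov,Vassilevich,Dobrski}
and from dynamical twists \cite{AC}, with a symplectic connection or scalar
fields in addition to the metric and $\theta$. The redefinitions \eqref{u} and
\eqref{v} follow the idea of the Seiberg-Witten map \cite{SW}, and $\diamond$
is analogous to the generalized products in its $\theta$-exact form \cite{MW}.

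\'Alvarez-Gaum\'e, Meyer and V\'azquez-Mozo \cite{AMV} found that the leading
on-shell correction to the three-graviton vertex of twisted gravity
\cite{twist} is proportional to $w^2V$, and pointed out that twisted
diffeomorphisms are not ordinary symmetries. Equations \eqref{W} and \eqref{c}
identify this structure with a term cubic in the curvature, which is
compatible with an ordinary gauge symmetry. Terms of the type
$\theta^2R^3$ also arise in \cite{Dobrski}. Our classification adapts the
cohomological methods of \cite{BH,BDGH} to the restricted parameters
\eqref{xi}, and the derivation of $\tau(p)\approx p$ is a version of
Weinberg's argument for the universality of gravity \cite{Weinberg}.

Let us close with the limits of these results. The series in $h$ is formal,
and the classification does not cover degenerate $\theta$. More importantly,
the invariance which we have established is the one proposed in \cite{BE},
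namely under diffeomorphisms which preserve $\theta$. It does not imply that
the other longitudinal components of $h$ decouple. As in any theory with a
fixed background tensor, they are subject to conditions which follow from the
Bianchi identity \cite{Kostelecky,Bluhm}, and we make no claim about
unitarity. For this reason there is no conflict with the arguments which
derive boost invariance from the consistency of a graviton with only two
helicities \cite{HS,PSS}.

\end{document}
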